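\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\mgb}{\ov{\mathcal M}_g}
\newcommand{\Jst}{\ov J_{d,g}}
\newcommand{\Jwp}{\ov J^{\rm wp}_{d,g}}
\newcommand{\Jps}{\ov J^{\rm ps}_{d,g}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}

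\begin{document}

\title[Log canonical models of the universal Jacobian]
{Ample classes and log canonical models of the compactified universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Cornalba--Harris theorem for Caporaso's compactified universal Jacobian:
three explicit inequalities decide whether a combination of the Hodge, boundary and theta
classes is ample. We then construct the first two steps of its minimal model program, a flip
and a divisorial contraction, and determine their chambers. The resulting spaces are the
two alternative compactifications of Bini, Felici, Melo and Viviani. Finally, we show that the
known steps of the Hassett--Keel program for $\ov M_g$ all lift to modular birational models of the
universal Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

Once the Picard group of a moduli space is known, one wants to know which classes are ample and
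which birational models the other classes define. For the moduli space $\ov M_g$ of stable curves,
Cornalba and Harris \cite{CH} proved that $a\lambda-b\delta$ is ample exactly when $a>11b>0$.
The models beyond this range are the subject of the Hassett--Keel program, whose first three steps were
carried out in \cite{HH1, HH2, AFSW, AFSa, AFSb}.

This paper addresses the same two questions for Caporaso's compactification $\Jst$ of the universal
Jacobian of degree $d$ and genus $g$ \cite{Cap}. Melo and Viviani \cite{MV} computed the Picard group of the
corresponding stack with this goal in mind. They expected that a compactification $\Jps$ over
Schubert's space of pseudostable curves would be the first step towards the canonical model of $\Jst$.
That space and a second one, $\Jwp$, arise as GIT quotients in \cite{BFMV}, where the problem of
placing both in a Hassett--Keel program for $\Jst$ is raised.

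\medskip

We first introduce the classes involved; details are in Section \ref{S:prel}. Let $\|x\|$ be the
distance from a real number $x$ to $\Z$, and set
\[
v:=\frac{d}{2g-2},\qquad e:=\|v\|\in[0,\tfrac12],\qquad w:=1-e\in[\tfrac12,1].
\]
Besides the Hodge class $\lambda$, the total boundary $\delta$ and $\kappa=12\lambda-\delta$, the variety $\Jst$ carries the
\emph{normalized theta class}
\[
\tau:=-\langle L-v\omega,\,L-v\omega\rangle .
\]
Here $L$ is the universal line bundle, $\omega$ is the relative dualizing sheaf and
$\langle\,,\rangle$ is the Deligne pairing. On each Jacobian, $\tau$ is numerically twice the theta divisor. By
\cite[Thm.~B]{MV}, $\lambda$ and $\tau$ form a basis of the rational Picard group of the rigidified
universal Jacobian over $\M_g$. So the analogue of the plane of Cornalba and Harris is
\[
V:=\{D=a\lambda-b\delta+c\tau\ :\ a,b,c\in\Q\}.
\]

\begin{theoremalpha}\label{T:A}
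Let $g\ge3$. The class $a\lambda-b\delta+c\tau$ is nef on $\Jst$ if and only if
\[
c\ge0,\qquad b\ge w^2c,\qquad a\ge 11b+e^2c .
\]
It is ample if and only if all three inequalities are strict.
\end{theoremalpha}

The nef classes in $V$ thus form a simplicial cone, spanned by $\lambda$, $11\lambda-\delta$ and
\begin{equation}\label{E:R}
R:=\tau+w^2\kappa-(2w-1)\lambda .
\end{equation}
For $d=g-1$ we have $R=2(\Theta+\lambda)$, where $\Theta$ is the universal theta divisor.

For $D\in V$ we put
\[
J(D):=\Proj\bigoplus_m H^0(\Jst,mD),
\]
where $m\geq 0$ runs over the multiples of a sufficiently divisible integer. The class
$K:=14\lambda-2\delta$ is the canonical class of $\Jst$ for $g\ge4$ (see \cite{BFV, CMKV}), so these
models include those of the classes $K+\alpha\delta+\beta\tau$. We will use the linear forms
\[
p=p(D):=a-11b-e^2c,\qquad q=q(D):=b-e^2c .
\]

The spaces $\Jwp$ and $\Jps$ parametrize pairs $(C,F)$, where $C$ has only nodes and cusps, $\omega_C$ is ample,
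and $F$ is a semistable torsion-free sheaf of rank one. An elliptic tail $E\subset C$ attached at a point $o$ is
\emph{special} if $F|_E$ modulo torsion is isomorphic to $\OO_E(ko)$ for some $k$. In $\Jwp$ there are no special
elliptic tails and $F$ is locally free at the cusps. In $\Jps$ there are no elliptic tails.

\begin{theoremalpha}\label{T:B}
Let $g\ge3$ and let $U\subset V$ be the cone defined by $c>0$, $b>w^2c$ and $a>10b+2e^2c$.
\begin{enumerate}[(i)]
\item For $D\in U$ the ring defining $J(D)$ is finitely generated, and
\[
J(D)\cong\begin{cases}
\Jst & \text{if } p>0,\\
\Jwp & \text{if } -2c<p<0,\\
\Jps & \text{if } p\le-2c .
\end{cases}
\]
\item For $D\in U$ with $p=0$ there is a flip $\Jst\to J(D)\leftarrow\Jwp$. That is, both morphisms are small,
$-K$ is relatively ample for the first and $K$ for the second. The flip replaces special elliptic tails by cusps.
\item The birational map $\Jwp\to\Jps$ is a morphism. Its exceptional locus is the divisor of curves with an
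elliptic tail, and $-K$ is relatively ample.
\item A class of $V$ outside the closure of $U$ is nef on none of $\Jst$, $\Jwp$, $\Jps$.
\end{enumerate}
\end{theoremalpha}

For example, let $A\in V$ be ample on $\Jst$, and write $p,q,c$ for its coordinates. Assume that $p+4q>6c$,
which holds when $c$ is small. Theorem \ref{T:B} gives
\[
J(K+tA)\cong\begin{cases}
\Jst & \text{for } t>8/p,\\
\Jwp & \text{for } 8/(p+2c)<t<8/p,\\
\Jps & \text{for } 6/(p+q)<t\le 8/(p+2c).
\end{cases}
\]
This confirms the expectation of Melo and Viviani, with one correction: the first contraction of $\ov M_g$
splits into two steps on the Jacobian, and $\Jps$ is reached at the second.

Our last result concerns the later steps. It applies to any modular model $\M$ of $\mgb$ whose curves are reduced with
planar singularities (Definition \ref{D:planar}). A pair $(C,F)$ with $C\in\M$ and $F$ semistable is called
\emph{$D$-semistable} if $D$ has non-negative weight on all its isotrivial degenerations to such pairs
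(see \S\ref{SS:GIT}).

\begin{theoremalpha}\label{T:C}
Let $g\geq 3$, let $\M$ be a planar model of slope $s$ with good moduli space $M$, and let $D\in V$ have $c>0$.
The $D$-semistable pairs form a smooth stack with a projective good moduli space $J^D(\M)\to M$, and
\[
J\bigl(D+N(s\lambda-\delta)\bigr)\cong J^D(\M)\qquad\text{for all integers } N\gg0 .
\]
This applies to all the stacks $\mgb(\alpha)$, $\alpha>2/3-\epsilon$, of \cite{AFSW}, with $s=13/(2-\alpha)$.
\end{theoremalpha}

In particular we obtain projective modular compactifications of the universal Jacobian over curves with
tacnodes and ramphoid cusps. For these steps stability is given by a numerical criterion, and we do not
list the semistable pairs. We also do not reach the canonical model itself, which requires
the Hassett--Keel program for $\ov M_g$ well beyond its known range.

\medskip

Here is the strategy. The main point is to prove that certain classes have non-negative degree on every
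family of pairs over a complete curve. Semistability of the generic fiber provides a flow on its dual graph,
bounded by $1/2$ on each edge. This flow splits the degree into a sum over the components of the family,
each of which is a fibered surface with weighted sections. The contribution of a component is a convex, piecewise affine
function of the weights. Convexity lets us merge two sections into one (Lemma \ref{L:fusion}), at no cost
precisely because $b\ge w^2c$. We are thereby reduced to surfaces with at most two sections, which we treat directly.
The same argument works for curves with cusps, where it gives the extremal rays needed for Theorem \ref{T:B}.
The spaces themselves are constructed by GIT relative to the moduli space of curves.

\subsection{Relation to earlier work}
The GIT constructions of \cite{Cap, BFMV} provide ample classes on the three spaces. The Chow
linearization is a positive multiple of $\tau+v^2\kappa-4v\lambda$, so for a fixed space one gets a discrete sequence of
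classes, by twisting with $\omega$ and dualizing. This class lies on the hyperplanes $p=0$, $p=-2c$ and $p+q=0$ for
$v=4$, $7/2$ and $2$ respectively, which are the three critical values found in \cite{BFMV}. The two types of
$\Gm$-invariant tails in Section \ref{S:stab}, and their basins of attraction, were also identified there. We construct
$\Jwp$ and $\Jps$ afresh, because we need all linearizations and all degrees. Ampleness relative to the moduli space of curves
has recently been studied by Viviani \cite{Viv}.

Proving positivity by normalizing the generic fiber goes back to \cite{CH}, and it is used for cuspidal curves
in \cite{AFSb}. Describing stability by flows is due to Oda and Seshadri \cite{OS}. In genus zero, the function
$\Phi$ of Section \ref{S:ineq} is related to the level one conformal block divisors of Fakhruddin \cite{Fak} and to the
divisors of Fedorchuk \cite{Fed}; their results are not used.

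\medskip

Section \ref{S:prel} collects the facts we need about stacks of sheaves, pseudostable curves and relative GIT.
Section \ref{S:ineq} proves the inequality for fibered surfaces, and Section \ref{S:ample} deduces Theorem \ref{T:A}.
Section \ref{S:stab} determines the semistable pairs over curves with nodes and cusps. Theorems \ref{T:B} and
\ref{T:C} are proved in Sections \ref{S:first} and \ref{S:later}.

\subsection*{Notations}
The base field is algebraically closed of characteristic zero. We fix $g\ge3$ and $d\in\Z$.
Line bundles are often written additively. On a family over a complete curve, a class and its degree are denoted by
the same symbol. A cusp is a singularity $y^2=x^3$. The integer $m$ in $H^0(mD)$ is always large and divisible.

\section{Preliminaries}\label{S:prel}

\subsection{Stacks of sheaves and tautological classes}
Let $\mathcal U_g$ be the stack of reduced connected projective curves of arithmetic genus $g$ with planar
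singularities and ample dualizing sheaf. It is smooth, and the complement of $\mgb$ has codimension at least two.
For an open substack $\M\subseteq\mathcal U_g$, let $\J(\M)$ be the stack of pairs $(C,F)$ where $C\in\M$ and $F$ is
torsion-free of rank one, with $\chi(F)=d+1-g$, and slope semistable with respect to $\omega_C$.
A line bundle $L$ on a curve with nodes and cusps is semistable if and only if
\begin{equation}\label{E:basic}
|\deg_Z(L-v\omega)|\le k_Z/2
\end{equation}
for every subcurve $Z$, where $k_Z$ is the number of points in which $Z$ meets the complementary subcurve.
The good moduli space of $\J(\mgb)$ is $\Jst$, by \cite{Pan}.

Let $d_\pi=\det R\pi_*$ denote the determinant of cohomology for the universal curve. On $\J(\M)$ we set
$\lambda=d_\pi(\OO)$, $\kappa=\langle\omega,\omega\rangle$, $\delta=12\lambda-\kappa$ and
\begin{equation}\label{E:tau}
\tau=(2v-1)\,d_\pi(F\otimes\omega)-(2v+1)\,d_\pi(F)+2\lambda-v^2\kappa .
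\end{equation}
Where $F$ is a line bundle, Riemann--Roch shows that this agrees with the definition in the introduction.
Modulo $\lambda$ and $\delta$, the class $\tau$ is a negative multiple of the class $\Xi$ of \cite[Thm.~B]{MV}.

\begin{fact}\label{F:sheaves}
\noindent
\begin{enumerate}[(i)]
\item The stack $\J(\M)$ is smooth. Its fibers over $\M$ have pure dimension $g-1$, and line bundles are dense in
them \cite{FGS, MRV}.
\item The morphism $\J(\M)\to\M$ has a relative good moduli space $\J'(\M)\to\M$. This is a representable projective morphism
whose fibers parametrize $S$-equivalence classes, and $\tau$ descends to a relatively ample class on it \cite{Sim}.
\item Let $(C,F)$ be a family of pairs in which the curves have only nodes and cusps and $F$ is locally free at the cusps.
Put $X=\PP(F)$ and $L=\OO(1)$. Then $X$ is a flat family, whose fibers are obtained by inserting a $\PP^1$ at each node where $F$
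is not free. The sheaf $\omega_X$ is the pull-back of $\omega_C$, the derived direct images of $\OO_X$ and $L$ are
$\OO_C$ and $F$, and $L$ satisfies \eqref{E:basic} on every fiber \cite{EP}, \cite[\S16]{BFMV}.
\end{enumerate}
\end{fact}

By (i), the pairs in which $C$ is not nodal or $F$ is not invertible have codimension at least two. Removing them affects
neither line bundles nor their sections. In particular, $\tau$ is preserved by twisting $F$ with $\omega$, which replaces $v$ by $v+1$.
In (ii), Simpson's polarization is $\chi(F\otimes\omega^i)\,d_\pi(F\otimes\omega^j)-\chi(F\otimes\omega^j)\,d_\pi(F\otimes\omega^i)$
for $j\gg i\gg0$. Modulo classes from $\M$ this equals $(g-1)(j-i)\tau$.

\subsection{Pseudostable curves}
Let $\M_h^{\rm wp}\subset\mathcal U_h$ be the stack of curves with only nodes and cusps. An \emph{elliptic tail} is a connected
subcurve of arithmetic genus one that meets the rest of the curve in one point; in these curves it is irreducible.
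The curves without elliptic tails form the stack $\M_h^{\rm ps}$ of pseudostable curves.

\begin{fact}[\cite{HH1, HL, AFSa, AFSb}]\label{F:ps}
For $h\ge3$, the stack $\M_h^{\rm ps}$ has a projective coarse space $\ov M_h^{\rm ps}$, which is also the good moduli space
of $\M_h^{\rm wp}$. On $\ov M_h^{\rm ps}$ the class $11\lambda-\delta$ is ample and $10\lambda-\delta$ is nef. Their pull-backs to
$\M_h^{\rm wp}$ are $11\lambda-\delta$ and $10\lambda-\delta-\delta_1$.
\end{fact}

For $h=2$ the class $10\lambda-\delta-\delta_1$ is zero, by Mumford's relation on $\ov\M_2$. A family with irreducible generic fiber
is not contained in $\delta_1$. Hence for all $h\ge2$ we have
\begin{equation}\label{E:slope}
\kappa\ge2\lambda\quad\text{on complete curves in $\M^{\rm wp}_h$ with geometrically irreducible generic fiber.}
\end{equation}

\subsection{Relative GIT}\label{SS:GIT}
A \emph{test configuration} for a point of a stack is a map from $[\A^1/\Gm]$ sending the open point to it. The \emph{weight}
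of a line bundle on $[\A^1/\Gm]$ is its $\Gm$-weight at the origin, with the sign chosen so that non-zero sections exist exactly
when the weight is non-negative. A pair in $\J(\M)$ is \emph{$D$-semistable} if $D$ has non-negative weight on all its test
configurations in $\J(\M)$. We write $\J^D(\M)$ for the locus of such pairs.

\begin{prop}\label{P:GIT}
Assume that $\M$ has a projective good moduli space $M$, and let $D\in V$ have $c>0$.
\begin{enumerate}[(i)]
\item Every test configuration for $C$ in $\M$ lifts to one for $(C,F)$ in $\J(\M)$.
\item $\J^D(\M)$ is the preimage of an open substack of $\J'(\M)$. It has a normal good moduli space $J^D(\M)$, projective over $M$,
and $D$ descends to a class that is ample over $M$.
\item $H^0(\J(\M),mD)=H^0(J^D(\M),mD)$.
\item Every irreducible curve in $J^D(\M)$ is the image of a map from a smooth projective curve to $\J^D(\M)$.
\end{enumerate}
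\end{prop}

\begin{proof}
For (i), take an equivariant reflexive extension of $F$ and apply Langton's elementary modifications
\cite[\S2.B]{HuL}. These preserve equivariance, because the Harder--Narasimhan filtration is canonical.

By (i) and the separatedness of $\J'(\M)\to\M$, semistability can be tested on $\J'(\M)$, where $D$ is ample over $\M$.
\'Etale locally on $M$ we have $\M=[\operatorname{Spec}S/G]$ with $G$ reductive \cite{AHR}. Then $\J'(\M)$ is the quotient by $G$
of a projective $S$-scheme. By the relative Hilbert--Mumford criterion \cite{GHH} (see also \cite{HLe}), our semistable locus is the
GIT semistable locus. Its quotient is the relative $\Proj$ over $M$ of the finitely generated algebra of direct images of the multiples of $D$.
This gives (ii) and (iii). Part (iv) follows from the valuative criterion for good moduli spaces \cite[Thm.~A.8]{AHLH}.
\end{proof}

\section{An inequality for marked fibrations}\label{S:ineq}

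This section contains the estimate on which Theorems \ref{T:A} and \ref{T:B} rest. We fix a real number $b\ge w^2$ and put
\[
q=b-e^2\ge0,\qquad f(x)=b-\|x-v\|^2\ge0 .
\]
A \emph{rational tail} of a curve is a smooth rational component that meets the rest of the curve in exactly one point.

\begin{defi}
A \emph{marked fibration of type $(h,n)$} consists of:
\begin{itemize}
\item a flat projective family $\pi:Y\to B$, over a smooth projective curve, of connected curves of arithmetic genus $h$ with only
nodes and cusps, whose generic fiber is geometrically integral;
\item disjoint sections $\sigma_1,\dots,\sigma_n$ in the smooth locus of $\pi$;
\item a line bundle $L$ on $Y$ and real numbers $x_1,\dots,x_n$, such that $L$ has relative degree $v(2h-2)+\sum x_j$.
\end{itemize}
We require that $Y$ be smooth at the separating nodes of the fibers and that every rational tail of a fiber meet at least one section.
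The fibration is \emph{minimal} if every rational tail meets at least two sections.
\end{defi}

Write $\omega=\omega_{Y/B}$, $\lambda=\deg\pi_*\omega$ and $\psi_j=\omega\cdot\sigma_j=-\sigma_j^2$, and define
\begin{equation}\label{E:Phi}
P_L:=L-v\omega-\sum_j x_j\sigma_j,\qquad \Phi:=-P_L^2+b\,\omega^2+\sum_j f(x_j)\psi_j .
\end{equation}
Separating nodes are at worst isolated $A_k$-singularities of the total space, and resolving them changes none of these numbers.
So the smoothness condition is harmless, and we may make finite base changes freely. Rational tails are $(-1)$-curves in the smooth locus of $Y$.

The number $\Phi$ is unchanged by each of the substitutions
\[
(L,x_j)\mapsto(L+\sigma_j,x_j+1),\qquad (L,v)\mapsto(L+\omega,v+1),\qquad (L,v,x)\mapsto(-L,-v,-x).
\]
We may therefore change each $x_j$ by an integer, and \emph{we assume in the rest of this section that $v=w$}.

\begin{lemma}\label{L:basic}
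We have $P_L^2\le0$. If $h+n\ge3$, then $\psi_j\ge0$ for all $j$. If the generic fiber is nodal, then $\lambda\ge0$.
\end{lemma}

\begin{proof}
The class $P_L$ has degree zero on the fibers, so the first claim is the Hodge index theorem on a resolution of $Y$.

For the second, normalize the generic fiber and mark on it the $\sigma_j$ and the points over the singularities. Since $h+n\ge3$, this pointed curve is stable.
Near $\sigma_j$ the family is smooth and has no other marking, so semistable reduction can be performed without modifying a neighborhood of $\sigma_j$.
Contracting to the stable model can only increase $\sigma_j^2$, and the cotangent classes are nef on the moduli space of stable pointed curves.

For the third, after a base change there is a nodal family $Y'\to B$ with a morphism to $Y$ that is an isomorphism on generic fibers. The map
$R^1\pi_*\OO_Y\to R^1\pi_*\OO_{Y'}$ of vector bundles is generically bijective. Hence $\lambda(Y)\ge\lambda(Y')\ge0$.
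\end{proof}

\begin{lemma}\label{L:contract}
Contracting a rational tail that meets exactly one section gives a marked fibration with the same generic fiber and the same $\lambda$.
It increases neither $\Phi$ nor any $\psi_j$.
\end{lemma}

\begin{proof}
Let $E$ be the tail and suppose that it meets $\sigma_1$. A new rational tail can only be the component adjacent to $E$, and this meets the image of $\sigma_1$.
So the result is a marked fibration. Denote the pull-backs of its classes by bars. Then $L=\bar L+kE$ for an integer $k$, while
$\omega=\bar\omega+E$ and $\sigma_1=\bar\sigma_1-E$. It follows that $P_L=P_{\bar L}+(k+x_1-v)E$, that $\omega^2=\bar\omega^2-1$ and that
$\psi_1=\bar\psi_1+1$. Hence
\[
\Phi-\bar\Phi=(k+x_1-v)^2-b+f(x_1)=(k+x_1-v)^2-\|x_1-v\|^2\ge0 .\qedhere
\]
\end{proof}

We now come to the key step. Set
\[
H(x):=f(x)+x^2=\max_{u\in v+\Z}\,(b-u^2+2ux).
\]
The maximum is attained at any $u$ nearest to $x$. So $H$ is convex and piecewise affine, with breaks at the points of $v+\frac12+\Z$.
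Since the sections are disjoint, expanding \eqref{E:Phi} gives
\begin{equation}\label{E:affine}
\Phi=-(L-v\omega)^2+b\,\omega^2+\sum_j\Bigl(2x_j\,(L-v\omega)\cdot\sigma_j+H(x_j)\psi_j\Bigr).
\end{equation}

\begin{lemma}[Merging two sections]\label{L:fusion}
Consider a minimal marked fibration with $n\ge2$ and $h+n\ge3$. Suppose that $x_1=t_1z$ and $x_2=t_2z$, where
\[
t_1,t_2\ge0,\qquad t_1+t_2=1,\qquad -e-\tfrac12\le z\le w+\tfrac12 .
\]
This can always be arranged by changing $x_1$ and $x_2$ by integers. For $i=1,2$, let $\Phi_i$ be the invariant of the marked fibration
of type $(h,n-1)$ obtained by forgetting $\sigma_{3-i}$ and giving $\sigma_i$ the weight $z$. Then
\[
\Phi\ge t_1\Phi_1+t_2\Phi_2+(b-w^2)(t_2\psi_1+t_1\psi_2)\ge t_1\Phi_1+t_2\Phi_2 .
\]
\end{lemma}

\begin{proof}
Choose $x_1,x_2\in[0,1)$. If $x_1+x_2\le w+\frac12$, keep them. Otherwise subtract $1$ from both: they become negative, with sum greater than
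$w-\frac32=-e-\frac12$. In either case $z=x_1+x_2$ has the required form.

By minimality, forgetting one section leaves a marked fibration. In \eqref{E:affine} the terms linear in the weights cancel, and we get
\[
\Phi-t_1\Phi_1-t_2\Phi_2=\sum_{i=1,2}\bigl(H(t_iz)-t_iH(z)\bigr)\psi_i .
\]
By the bounds on $z$, the maximum defining $H(z)$ is attained at $u=-e$ or $u=w$. Using this same $u$ to bound $H(t_iz)$ from below gives
\[
H(t_iz)-t_iH(z)\ge(1-t_i)(b-u^2)\ge(1-t_i)(b-w^2)\geq 0.
\]
We conclude because $\psi_i\ge0$ by Lemma \ref{L:basic}.
\end{proof}

Write $\lambda^+=\max(\lambda,0)$. The degree $\lambda$ can be negative when the generic fiber has cusps.

\begin{lemma}\label{L:11}
For a marked fibration of type $(1,1)$ we have $\psi_1\ge\lambda$ and $\Phi\ge q\lambda$. If $L$ is not a power of $\OO(\sigma_1)$ on the generic fiber,
then $\Phi\ge q\lambda+2\lambda^+$.
\end{lemma}

\begin{proof}
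By Lemma \ref{L:contract} we may assume that there are no rational tails. Each fiber is then integral or a cycle of rational curves.
So $\omega$ is the pull-back of $\pi_*\omega$, whence $\omega^2=0$ and $\psi_1=\lambda$. The weight $x_1$ is an integer, so $f(x_1)=q$.
For the line bundle $N=L-x_1\sigma_1$ of relative degree zero we obtain
\[
\Phi=-N^2+q\lambda,\qquad -N^2\ge0 .
\]
If $N$ is non-trivial on the generic fiber, it has no cohomology there. Then $\pi_*N=0$ and $R^1\pi_*N$ is torsion, so $\deg d_\pi(N)\le0$.
By Riemann--Roch $\deg d_\pi(N)=\lambda+N^2/2$, and thus $-N^2\ge2\lambda$.
\end{proof}

\begin{thm}\label{T:ineq}
A marked fibration with $h+n\ge3$ or $(h,n)=(0,2)$ satisfies $\Phi\ge2q\lambda$.
\end{thm}

\begin{proof}
We use induction on $h$ and, for fixed $h$, on $n$. By Lemma \ref{L:contract} we may assume that the fibration is minimal.
Lemma \ref{L:fusion} provides the inductive step except in the following three cases.

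\smallskip
\underline{Case 1: $(h,n)=(0,2)$.}
A reducible fiber would have two rational tails, each meeting both sections, which is impossible. So $Y$ is a ruled surface with two disjoint sections.
Then $P_L^2=\omega^2=\lambda=0$ and $\psi_1+\psi_2=0$. Moreover $x_1+x_2\in2v+\Z$, so $f(x_1)=f(x_2)$. Hence $\Phi=0$.

\smallskip
\underline{Case 2: $(h,n)=(1,2)$.}
Fix $Y$ and $L$, and vary the weights along the line $x_1+x_2=\deg L$. By \eqref{E:affine}, $\Phi$ is affine between consecutive points at which
$x_1$ or $x_2$ lies in $v+\frac12+\Z$. It suffices to prove the inequality at these points. After exchanging the sections and changing the weights
by integers, we may thus assume that
\[
x_1=w-\tfrac12=\tfrac12-e,\qquad x_2=\tfrac12+e .
\]
Apply Lemma \ref{L:fusion} with $z=1$ and $t_i=x_i$. On the generic fiber $\OO(\sigma_1)$ and $\OO(\sigma_2)$ are not isomorphic, so $L$ differs from at least one of them.
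Lemma \ref{L:11} gives $\psi_i\ge\lambda$ and $\Phi_i\ge q\lambda$ for both $i$, and $\Phi_i\ge q\lambda+2\lambda^+$ for at least one $i$.
Since $t_i\ge\frac12-e$ and $1-2e=w^2-e^2$, we obtain
\[
\Phi\ge q\lambda+(1-2e)\lambda^++(b-w^2)\lambda\ge2q\lambda .
\]

\smallskip
\underline{Case 3: $h\ge2$ and $n\le1$.}
Suppose first that the generic fiber is nodal. There are no rational tails, so contracting the chains of rational bridges gives a family in $\M_h^{\rm wp}$
with the same $\lambda$ and with $\kappa=\omega^2$. By Lemma \ref{L:basic} and \eqref{E:slope},
\[
\Phi\ge b\,\omega^2\ge2b\lambda\ge2q\lambda .
\]

Suppose now that the generic fiber has a cusp. After a base change it defines a section, along which the family is locally a constant cusp.
Normalize $Y$ along this section, call the result $\widetilde Y$, and give the new section $\sigma_0$ the weight $x_0=2v$.
This is a marked fibration of type $(h-1,n+1)$. The pull-back of $\omega$ is $\widetilde\omega+2\sigma_0$, so $P_L^2$ and $\omega^2$ are unchanged.
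The quotient $\OO_{\widetilde Y}/\OO_Y$ is the conormal bundle of $\sigma_0$, so $\lambda=\widetilde\lambda-\psi_0$. As $f(2v)=q$, we have
$\widetilde\Phi=\Phi+q\psi_0$. Therefore
\[
\Phi-2q\lambda=(\widetilde\Phi-2q\widetilde\lambda)+q\psi_0\ge0,
\]
by induction and Lemma \ref{L:basic}.
\end{proof}

\section{The ample classes on $\Jst$}\label{S:ample}

We now apply Section \ref{S:ineq} to families of sheaves, and we show by examples that the resulting bounds are sharp.

\begin{prop}\label{P:nef}
Let $(C,F)$ be a family in $\J(\M_g^{\rm wp})$ over a smooth projective curve $B$, with $F$ locally free at the cusps of all fibers.
Let $b\ge w^2$ and $q=b-e^2$.
\begin{enumerate}[(i)]
\item If all fibers are nodal, then $\tau+b\kappa\ge q\lambda$.
\item If $q\le2$ and the geometric generic fiber has no special elliptic tail, then $\tau+b\kappa\ge2q\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
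Let $(X,L)$ be the family of Fact \ref{F:sheaves}(iii), so that $\tau=-(L-v\omega_X)^2$ and $\kappa=\omega_X^2$.
After a base change, the components of the generic fiber are geometrically integral, and the nodes joining distinct components give sections of $X\to B$.
These sections do not pass through cusps, since a cusp has only one branch. Normalizing along them cuts $X$ into families $Y\to B$ with integral generic fiber,
each carrying disjoint sections $\sigma$ in its smooth locus. The sections come in pairs $\sigma,\sigma'$ that are glued in $X$.
As $\omega_X$ is nef on the fibers, every rational tail in a fiber of $Y$ meets a section.

Consider the dual graph of the generic fiber, without its loops, and give each edge capacity $\frac12$. By \eqref{E:basic} and the max-flow min-cut theorem,
there are real numbers $a_\sigma$ with
\[
|a_\sigma|\le\tfrac12,\qquad a_{\sigma'}=-a_\sigma,\qquad \sum_{\sigma\subset Y}a_\sigma=\deg_Y(L-v\omega_X)\ \text{ for each }Y,
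\]
where $\deg_Y$ is the relative degree on $Y$. With the weights $x_\sigma=v+a_\sigma$, each $Y$ becomes a marked fibration once its separating nodes are resolved,
and $f(x_\sigma)=b-a_\sigma^2$. On $Y$ we have
\[
\omega_X=\omega_Y+\sum\sigma,\qquad L-v\omega_X=P_L+\sum a_\sigma\sigma,\qquad P_L\cdot\sigma=L\cdot\sigma+a_\sigma\psi_\sigma .
\]
It follows that
\[
-(L-v\omega_X)|_Y^2+b\,\omega_X|_Y^2=\Phi(Y)-2\sum_{\sigma\subset Y}a_\sigma\,L\cdot\sigma .
\]
When we sum over $Y$, the last terms cancel in pairs, because $L\cdot\sigma=L\cdot\sigma'$. Hence
\[
\tau+b\kappa=\sum_Y\Phi(Y),\qquad \lambda=\sum_Y\lambda(Y).
\]
Since $g\ge3$, each $Y$ either has type $(1,1)$ or is covered by Theorem \ref{T:ineq}.

In case (i) all the $\lambda(Y)$ are non-negative, so $\Phi(Y)\ge q\lambda(Y)$ by Theorem \ref{T:ineq} and Lemma \ref{L:11}.
In case (ii), the generic fiber of a component of type $(1,1)$ is an elliptic tail that is not special. Lemma \ref{L:11} then gives
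$\Phi(Y)\ge q\lambda(Y)+2\lambda(Y)^+\ge2q\lambda(Y)$, as $0\le q\le2$. Theorem \ref{T:ineq} gives the same bound for the other components.
\end{proof}

\medskip
\noindent{\bf The test curves.}
Take a family $\E\to\PP^1$ of pointed curves and glue it along its sections to fixed points of a fixed smooth curve $C'$, so that the total genus is $g$.
Fix $k\in\Z$. Let $A$ be a line bundle of relative degree $d-k(2g-2)$ that is trivial on $\E$ and pulled back from $C'$ on $C'\times\PP^1$. Put $L=A\otimes\omega^k$.
Since $A^2=A\cdot\omega=0$, we have $\tau=-(v-k)^2\kappa$, and so
\[
\deg D=(a-12b)\lambda+\bigl(b-(v-k)^2c\bigr)\kappa .
\]
Condition \eqref{E:basic} reduces to $|v-k|\deg_Z\omega\le k_Z/2$ for the subcurves $Z$ of the fibers of $\E$.
We use three such families, denoted by $\Gamma_1,\Gamma_2,\Gamma_3$. The first is taken from \cite[\S4]{MV}.

\begin{enumerate}[(1)]
\item $\E$ is a general pencil of conics, marked by its four base points, and $|v-k|=w$. Semistability amounts to $2w\le2$ and $w\le\frac32$.
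Here $(\lambda,\kappa)=(0,1)$.
\item $\E$ is a general pencil of plane cubics, marked by one base point, and $|v-k|=e$. Semistability amounts to $e\le\frac12$.
Here $(\lambda,\kappa)=(1,1)$.
\item $\E$ is the family $y^2=x^4+A_2x^2+A_3x+A_4$, where $A_i$ is a general binary form of degree $i$, marked by the two points at infinity, and $|v-k|=e$.
The $A_i$ have no common zero, so the fibers have only nodes and cusps. Semistability follows from $2e\le1$ and, for a reducible fiber, $e\le\frac32$.
The sheaf $\omega_{\E/\PP^1}$ is the pull-back of $\OO(1)$, so $(\lambda,\kappa)=(1,2)$.
\end{enumerate}
We find
\begin{equation}\label{E:test}
D\cdot\Gamma_1=b-w^2c,\qquad D\cdot\Gamma_2=p,\qquad D\cdot\Gamma_3=p+q=a-10b-2e^2c .
\end{equation}
The fibers of $\Gamma_1$ and $\Gamma_2$ are stable. The fibers of $\Gamma_1$ and $\Gamma_3$ have no elliptic tails.

\begin{proof}[Proof of Theorem \ref{T:A}]
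The inequalities are necessary, and strictly so for ampleness, by restriction to a smooth Jacobian, to $\Gamma_1$ and to $\Gamma_2$.
The cone they define is spanned by $\lambda$, $11\lambda-\delta$ and the class $R$ of \eqref{E:R}. The first two are nef by \cite{CH}.
The class $R$ is nef by Proposition \ref{P:nef}(i) with $b=w^2$, because $w^2-e^2=2w-1$ and curves in $\Jst$ lift to the stack (Proposition \ref{P:GIT}(iv)).

Finally, $\tau$ is ample over $\ov M_g$ and $\kappa$ is ample on $\ov M_g$, so $V$ contains an ample class.
Any interior class of our cone is the sum of a nef class and a small positive multiple of this one. Hence it is ample.
\end{proof}

\section{Stability over curves with nodes and cusps}\label{S:stab}

In this section $\M=\M_g^{\rm wp}$ and $M=\ov M_g^{\rm ps}$, and we drop $\M$ from the notation of \S\ref{SS:GIT}. Our goal is to describe $\J^D$ for every $D$ with $c>0$.

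\begin{lemma}\label{L:tail}
Let $\E\to S$ be a family of integral curves of arithmetic genus one over a stack $S$, with a section $\sigma$ in the smooth locus. Let $N$ be a family of
torsion-free sheaves of rank one on $\E$, with $\chi=0$, trivialized along $\sigma$. Glue $(\E,N)$ along $\sigma$ to a constant pair and twist by a power of $\omega$.
If the result is a family in $\J$, then on $S$ we have
\[
D=(p+2c)\lambda-2c\,d_\pi(N).
\]
In particular, $D=p\lambda$ if $N=\OO$, and $D=(p+2c)\lambda$ if $N$ has no cohomology on the fibers.
\end{lemma}

\begin{proof}
Undo the twist, so that $F|_\E=N$. Semistability gives $|v|\le\frac12$, hence $v^2=e^2$. The sheaf $\omega_{\E/S}$ is the pull-back of $\lambda$, and so $\kappa=\lambda$.
Consider the exact sequence $0\to N(-\sigma)\to F\to F'\to0$, in which $F'$ is constant. It gives $d_\pi(F)=d_\pi(N(-\sigma))=d_\pi(N)$. Tensoring it with $\omega$ gives
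$d_\pi(F\otimes\omega)=d_\pi(N\otimes\omega_{\E/S})=d_\pi(N)$, because $\chi(N)=0$. By \eqref{E:tau} we get $\tau=(2-e^2)\lambda-2d_\pi(N)$, and the formula follows.
\end{proof}

Consider a test configuration for $(C,F)$ with central fiber $(C_0,F_0)$. Since $g\ge3$, the identity component of $\operatorname{Aut}(C_0)$ is a torus, with one factor $\Gm$
for each cuspidal elliptic tail $E_i$. We normalize each factor so that $\lambda$ has weight one. The test configuration then determines integers $n_i$.

If $n_i\ne0$, the restriction of $F_0$ to $E_i$ modulo torsion is $\Gm$-invariant. The only fixed point of $\Gm$ on $\operatorname{Pic}^0(E_i)=\mathbb G_a$ is the origin.
So either $E_i$ is special, or $F_0$ is not locally free at its cusp. In the second case we call $E_i$ \emph{non-free}.

\begin{lemma}\label{L:weight}
The weight of $D$ on the test configuration is
\begin{equation}\label{E:weight}
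p\sum_{E_i\ \mathrm{special}}n_i\ +\ (p+2c)\sum_{E_i\ \text{\rm non-free}}n_i .
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item if $n_i>0$, then $C$ has an elliptic tail specializing to $E_i$, and it is special when $E_i$ is special;
\item if $n_i<0$, then $C$ has a cusp specializing to the cusp of $E_i$, and $F$ is not free there when $E_i$ is non-free.
\end{enumerate}
\end{lemma}

\begin{proof}
As $D$ descends to $\J'$, its weight depends only on the $n_i$ and on the $S$-equivalence class of $F_0$. If $F_0$ is not free at the node attaching $E_i$, it splits there as a direct sum.
Replacing it by a non-split extension of the two summands, we may assume that it is free at all these nodes, without changing the types of the tails.
Then the factor $\Gm$ of $E_i$ acts on $F_0$, trivially away from $E_i$. Apply Lemma \ref{L:tail} with $S=B\Gm$. In the special case $N=\OO$.
In the non-free case $N$ has no cohomology, since a torsion-free sheaf of rank one on $E_i$ with $\chi=0$ and a non-zero section is trivial. This proves \eqref{E:weight}.

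We now use equivariant miniversal deformations. The parameter smoothing the attaching node has weight $-1$. The parameters $A,B$ of the deformation $y^2=x^3+Ax+B$ of the cusp
have weights $4,6$. The deformation space of the cusp together with its non-free module is the total space of this family \cite{FGS}, whose coordinates $x,y,A$ have weights $2,3,4$.
A parameter of weight $r$ vanishes identically on the test configuration if $n_ir<0$. This gives (ii), and shows that the tail persists when $n_i>0$.

In the latter case let $\E$ be the family of tails and $\sigma$ its attaching section. Let $N$ be the sheaf on $\E$ that agrees with the given sheaf away from $\sigma$, is invertible along $\sigma$,
and has $\chi=0$ on the fibers. The canonical section of $-d_\pi(N)$ vanishes exactly where the tail is special. If $E_i$ is special, this line bundle has weight $-n_i<0$, so the section is zero.
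This proves (i).
\end{proof}

\begin{prop}\label{P:ss}
Let $c>0$. A pair $(C,F)\in\J$ is $D$-semistable if and only if it satisfies all of the following.
\begin{enumerate}[(a)]
\item If $p>0$, then $C$ has no cusps.
\item If $p<0$, then there are no special elliptic tails.
\item If $p+2c>0$, then $F$ is locally free at the cusps.
\item If $p+2c<0$, then $C$ has no elliptic tails.
\end{enumerate}
\end{prop}

\begin{proof}
Under these conditions, Lemma \ref{L:weight} shows that each tail contributes non-negatively to \eqref{E:weight}. So they are sufficient.

If $C$ has an elliptic tail, rescaling its Weierstrass equation gives a test configuration with one $n_i$ equal to $1$ and the others zero. Lift it to $\J$ by Proposition \ref{P:GIT}(i).
Its weight is $p$ or $p+2c$, which proves (d). If the tail is special, so is its limit by semicontinuity. The weight is then $p$, which proves (b).

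If $C$ has a cusp, there is a test configuration with one $n_i$ equal to $-1$ and the others zero. When the cusp lies on an elliptic tail, use the $\Gm$-action on that tail.
Otherwise normalize the cusp, blow up its preimage in the central fiber of the trivial family over $\A^1$, and recreate the cusp along the strict transform of the section.
The weight of a lift is $-p$ or $-(p+2c)$, which proves (a). If $F$ is not free at the cusp, neither is its limit. The weight is then $-(p+2c)$, which proves (c).
\end{proof}

There are thus two \emph{walls}, $p=0$ and $p=-2c$. Off the walls, $J^D$ is $\Jst$, $\Jwp$ or $\Jps$ according as $p>0$, $-2c<p<0$ or $p<-2c$.
This constructs the last two spaces for every $d$; see \cite[\S16]{BFMV} for the equivalent description of the stacks by balanced line bundles.
Each of the three chambers spans $V$, so all classes of $V$ descend to all three spaces.

If $W$ lies on a wall, then $\J^W$ contains the semistable loci of the two adjacent chambers. We obtain projective birational morphisms over $M$:
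\begin{equation}\label{E:walls}
\Jst\to J^W\leftarrow\Jwp\quad(p=0),\qquad\qquad \Jwp\to J^W\leftarrow\Jps\quad(p=-2c).
\end{equation}

\begin{lemma}\label{L:sat}
For $W$ on a wall, let $\mathcal V$ be the intersection of the two adjacent semistable loci. Then $\mathcal V$ is the preimage of an open subset of $J^W$,
and both morphisms in \eqref{E:walls} are isomorphisms over that subset.
\end{lemma}

\begin{proof}
The closed point in the closure of a point of $\J^W$ is reached by a test configuration in $\J^W$ (see \cite{AHLH}). The weight of $W$ on it is zero, since $W$ descends to $J^W$.
Start from a point of $\mathcal V$. On the first wall, this point has no cusps and no special tails. By Lemma \ref{L:weight}, each tail with $n_i\ne0$ is then non-free and has $n_i>0$.
On the second wall, the point has no elliptic tails and $F$ is free at the cusps. Each tail with $n_i\ne0$ is then special and has $n_i<0$.
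In both cases \eqref{E:weight} equals $2c\sum|n_i|$, so all $n_i$ vanish. Hence the curve is constant and the limit sheaf is $S$-equivalent to $F$.
The limit therefore lies in $\mathcal V$. So $\mathcal V$ is saturated, and its good moduli space is an open subset of $J^W$ whose preimage in either adjacent model is again that good moduli space.
\end{proof}

\section{The first two steps of the minimal model program}\label{S:first}

We combine the positivity results of Section \ref{S:ample} with the description of the semistable loci. The notation is that of Section \ref{S:stab}.
In the coordinates $(p,q,c)$ the cone $U$ is given by $c>0$, $q>(1-2e)c$ and $p+q>0$. We need five classes:
\[
\begin{array}{ll|l}
 & \text{class} & (p,q,c)\\ \hline
 & 11\lambda-\delta & (0,\,1,\,0)\\
 & 10\lambda-\delta & (-1,\,1,\,0)\\
R= & \tau+w^2\kappa-(2w-1)\lambda & (0,\,1-2e,\,1)\\
R'= & \tau+w^2\kappa-2(2w-1)\lambda & (2e-1,\,1-2e,\,1)\\
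R''= & \tau+(2+e^2)\kappa-4\lambda & (-2,\,2,\,1)
\end{array}
\]

\begin{prop}\label{P:ample}
Every $D\in U$ is ample on $J^D$.
\end{prop}

\begin{proof}
We first prove nefness. The morphisms \eqref{E:walls} are surjective. So a class $W$ on a wall is nef on one adjacent model if and only if it is nef on $J^W$,
and hence if and only if it is nef on the other adjacent model. The class $11\lambda-\delta$ is pulled back from an ample class on $M$, so it is nef on every model.

For $p\ge0$, nefness follows from Theorem \ref{T:A}.

The part of $\ov U$ where $-2c\le p\le0$ is spanned by $11\lambda-\delta$, $R$, $R'$ and $R''$. The class $R$ lies on the first wall and is nef on $\Jst$, so it is nef on $\Jwp$.
The classes $R'$ and $R''$ are nef on $\Jwp$ by Proposition \ref{P:GIT}(iv) and Proposition \ref{P:nef}(ii), applied with $b=w^2$ and $b=2+e^2$.

The part of $\ov U$ where $p\le-2c$ is spanned by $11\lambda-\delta$, $10\lambda-\delta$ and $R''$. The second class is nef on $\Jps$ by Fact \ref{F:ps}.
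The third lies on the second wall and is nef on $\Jwp$, so it is nef on $\Jps$. Thus every $D\in U$ is nef on $J^D$.

Adding a multiple of $11\lambda-\delta$ to $D$ changes neither $p$ nor $c$, and so does not change $J^D$. For small $\epsilon>0$, the class $D-\epsilon(11\lambda-\delta)$ still lies in $U$
and is nef on $J^D$. For large $N$, the class $D+N(11\lambda-\delta)$ is ample on $J^D$ by Proposition \ref{P:GIT}(ii). As $D$ lies strictly between these two classes, it is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The complement of $\J(\mgb)$ in the smooth stack $\J$ has codimension at least two. By Proposition \ref{P:GIT}(iii),
\[
H^0(\Jst,mD)=H^0(\J,mD)=H^0(J^D,mD).
\]
For $D\in U$, Proposition \ref{P:ample} now gives finite generation and $J(D)\cong J^D$. This proves (i), except when $p=-2c$.

Let $W\in U$ lie on the wall $p=-2c$. On $\Jps$ both $\lambda$ and $\delta$ are pulled back from $M$. So $W$ is ample over $M$ on $\Jps$, because the classes of the adjacent chamber are.
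The birational morphism $\Jps\to J^W$ is therefore finite, and it is an isomorphism since $J^W$ is normal. This completes (i) and gives the morphism $\Jwp\to\Jps$ in (iii).

By Lemma \ref{L:sat}, this morphism is an isomorphism away from the divisor of elliptic tails. Non-special tails with their sheaves, up to twisting at the attaching point, are parametrized by the weighted projective plane $\PP(2,3,4)$.
Indeed, a point $(x_0,y_0,A)$ gives the cubic $y^2=x^3+Ax+B$ through $(x_0,y_0)$, and $N$ is the ideal sheaf of $(x_0,y_0)$ twisted by the point at infinity.
By Lemma \ref{L:tail}, $W$ is trivial on the resulting complete families, which cover the divisor. So the divisor is contracted.
Now $K$ has $p=-8$ and $c=0$. Hence $W-\epsilon K$ is ample on $\Jwp$ for small $\epsilon>0$, and $-K$ is relatively ample. This proves (iii).

Next let $W\in U$ lie on the wall $p=0$. Then $W-\epsilon K$ is ample on $\Jst$ and $W+\epsilon K$ is ample on $\Jwp$, which gives the signs in (ii).
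The first morphism in \eqref{E:walls} is not an isomorphism, since it contracts $\Gamma_2$. By Lemma \ref{L:sat}, the exceptional loci of the two morphisms are contained in the locus of special tails and the locus of cuspidal curves, respectively.
Both loci have codimension at least two in $\J'$: a special tail imposes one condition on the curve and one on the sheaf, and a cusp imposes two conditions on the curve.
The two relevant open substacks of $\J'$ have finite stabilizers, because a non-trivial one-parameter subgroup fixing a point forces a cuspidal tail that is special or non-free.
So these loci also have codimension at least two in $\Jst$ and $\Jwp$. This proves (ii).

Finally, the smooth Jacobians and the curves $\Gamma_1$, $\Gamma_3$ map to both $\Jwp$ and $\Jps$. By \eqref{E:test}, a class that is nef on either space lies in $\ov U$.
The same holds for $\Jst$ by Theorem \ref{T:A}. This proves (iv).
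\end{proof}

\section{Lifting the later steps of the Hassett--Keel program}\label{S:later}

We end by showing that the relative construction of \S\ref{SS:GIT} gives models $J(D)$ over any modular model of $\mgb$ with planar singularities.

\begin{defi}\label{D:planar}
A \emph{planar model of slope $s\in\Q$} is an open substack $\M\subseteq\mathcal U_g$ of finite type, with a projective good moduli space $M$ of dimension $3g-3$, such that:
\begin{enumerate}[(a)]
\item $s\lambda-\delta$ descends to an ample class on $M$;
\item for some $\eta>0$, every section of $m(s\lambda-\delta)$ on $\M$, viewed as a rational section on $\mgb$, vanishes to order at least $\eta m$ along each prime divisor of $\mgb$ that does not meet $\M$.
\end{enumerate}
\end{defi}

These conditions say that $M$ is the model of $\mgb$ defined by $s\lambda-\delta$, and that the missing divisors have positive multiplicity in its asymptotic fixed part.

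Consider the stacks $\mgb(\alpha)$ of \cite{AFSW} for $\alpha>2/3-\epsilon$, and put $s=13/(2-\alpha)$. Their curves have singularities of types $A_1,\dots,A_4$.
By \cite{AFSa, AFSb} they satisfy (a), and $m(s\lambda-\delta)$ has the same sections on $\mgb(\alpha)$ as on $\mgb$. If $s\ge11$, no divisor is missing.
If $s<11$, only $\delta_1$ is missing. It is covered by pencils of elliptic tails, on which $s\lambda-\delta$ has degree $s-11$ and $\delta_1$ has degree $-1$.
So (b) holds with $\eta=11-s$, and all these stacks are planar models.

\begin{proof}[Proof of Theorem \ref{T:C}]
The first assertion follows from Fact \ref{F:sheaves}(i) and Proposition \ref{P:GIT}. Put $D_N=D+N(s\lambda-\delta)$. As $s\lambda-\delta$ comes from $M$, the semistable locus of $D_N$ does not depend on $N$.
Choose $N_0$ such that $D_{N_0}$ is ample on $J^D(\M)$. By Proposition \ref{P:GIT}(iii), it suffices to show that
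\[
H^0(\J(\mgb),mD_N)=H^0(\J(\M),mD_N)\qquad\text{for }N\gg N_0 .
\]
The left side is contained in the right side, because the non-nodal curves have codimension at least two in $\J(\M)$.

For the other inclusion, let $Z$ be one of the finitely many prime divisors of $\J(\mgb)$ that do not meet $\J(\M)$. We must show that the sections on the right have no pole along $Z$.
By Fact \ref{F:sheaves}(i), $Z$ dominates a divisor of $\mgb$ that does not meet $\M$. The valuation $\ord_Z$ has a center on the projective variety $J^D(\M)$.
For a suitable $m_0$, choose sections
\[
\xi\in H^0(J^D(\M),m_0D_{N_0}),\qquad \zeta\in H^0(M,m_0(s\lambda-\delta))
\]
that generate their line bundles at this center. Any section $\rho$ of $rm_0D_N$ on $J^D(\M)$ is then the product of $\xi^r\zeta^{r(N-N_0)}$ with a rational function that is regular at the center.
Condition (b) gives
\[
\ord_Z\rho\ge r\bigl(\ord_Z\xi+(N-N_0)\,\eta\,m_0\bigr).
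\]
The right side is non-negative for all $r$ once $N$ is large.
\end{proof}

\end{document}
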